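\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,parskip,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\lambda}

\title{The SIR model on random walks: a short proof of survival and herd immunity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particles perform independent random walks on $\Z^d$, $d\ge2$. An infection passes between particles at the same site, and infected particles are removed at rate $\nu$. Dauvergne and Sly proved that, for small $\nu$, the infection is likely to survive, to move outwards linearly in a thin front, and to spare a positive density of particles. We give a short proof of all of these results, with the same quantitative bounds. One exponential inequality replaces their block construction, and one deterministic lemma on Lipschitz envelopes replaces their coupling with a competing growth model.
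\end{abstract}

\section{Introduction}

Place a Poisson process of susceptible particles of density $\mu>0$ on $\Z^d$, and add one infected particle at the origin. The particles follow independent rate-one simple random walks. A susceptible particle is infected as soon as it shares a site with an infected one, and each infected particle is permanently removed at rate $\nu>0$. This is the \textbf{SIR} model in a moving population. Write $\mathbf S_t$ and $\mathbf I_t$ for the susceptible and infected particles at time $t$, and $\P(d,\mu,\nu)$ for the probability that $\mathbf I_t$ is never empty.

The model has no evident monotonicity, since a particle that is infected earlier is also removed earlier. Nevertheless, Dauvergne and Sly \cite{DS} established a phase transition and described the surviving epidemic. We reprove both of their main theorems.

\begin{theorem}\label{T:1}
Let $d\ge2$ and $\mu>0$. Then $\P(d,\mu,\nu)=0$ for every $\nu>2\mu$, whereas $\P(d,\mu,\nu)\to1$ as $\nu\to0$. In particular, $\P(d,\mu,\nu)>0$ for all sufficiently small $\nu$.
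\end{theorem}

For $x\in\Z^d$, let $D_x$ be the time that elapses between the first and last moments at which $x$ holds an infected particle, with $D_x=0$ if it never does.

\begin{theorem}\label{T:2}
Let $d\ge2$ and $\mu>0$. There are $\nu^->0$ and events $\cG_\nu$, $\nu<\nu^-$, of positive probability, with $\P(\cG_\nu)\to1$ as $\nu\to0$, on which the following hold. The constants $c,C>0$ depend on $d,\mu,\nu$.
\begin{enumerate}
\item (Survival) $\mathbf I_t$ is nonempty for every $t\ge0$.
\item (Linear growth) $\mathbf I_t\subset B(0,Ct)\setminus B(0,ct)$ once $t$ is large.
\item (Infection duration) Uniformly in $x\in\Z^d$ and $m\ge3$,
\[
\P(D_x>m\mid\cG_\nu)\le C\exp(-m^{c/\log\log m}).
\]
Also, for some finite random $D$ and all $x$,
\[
D_x\le D+[\log(\|x\|_2+3)]^{C\log\log\log(\|x\|_2+3)}.
\]
\item (Herd immunity) $\liminf_{t\to\infty}t^{-d}\,|\mathbf S_t\cap B(0,ct)|>0$.
\end{enumerate}
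\end{theorem}

The proof uses the Mecke equation, standard random walk estimates, and the linear \emph{upper} bound of Kesten and Sidoravicius on the spread of an infection without removal. The last of these serves only to exclude explosion and, as in \cite{DS}, to supply the outer ball in part 2. No result of \cite{DS,DS2,SS} is used.

\subsection{Proof sketch}

The particles form a Poisson process $\Pi$ on a space of paths, with intensity $\la$. Suppose that $A$ is a random set of paths, and that we can decide whether a path belongs to $A$ by watching the epidemic until that path first touches it. Then
\[
\E\big[\one\{\Pi(A)=0\}\,e^{\la(A)}\big]\le1 .
\]
Such bounds multiply when the sets concern infections in disjoint regions. This is the only form of spatial independence we need. It reduces the main estimates to lower bounds on $\la(A)$, which are statements about a single walk and a frozen epidemic.

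For survival, we consider the Lipschitz envelope of the arrival time of the infection. At a site where the two agree, the nearby population has not been depleted. The chain of infections that led to this site is a curve, and every long curve meets many walks. Hence the infection is very unlikely to be slow in leaving the site. A deterministic lemma shows that a site which is slow at one scale forces two distant sites which are slow at the previous scale. The probability of being slow is therefore essentially squared at each scale.

The same inequality shows that few walks cross the front uninfected, so the epidemic is subcritical behind it. Finally, let $A_v$ be the set of paths that would be infected near $v$ while the front passes. The weights $\one\{\Pi(A_v)=0\}e^{\la(A_v)}$ are bounded and have mean one, and our error bounds remain valid after multiplication by them. It follows that a positive density of sites are never visited by the infection. A particle can wait at such a site until the front has gone.

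\subsection{Related work}

Kesten and Sidoravicius proved linear growth without removal \cite{KS}, and a phase transition when recovered particles can be reinfected \cite{KS2}. Extinction for large $\nu$ goes back to the latter paper; see also Grimmett and Li \cite{GL}. The proof in \cite{DS} rebuilds the process from independent Poisson processes attached to blocks, resamples the particles that ignite blocks, and couples the result to a competition model of Sidoravicius and Stauffer \cite{SS}. It relies on \cite{DS2} for both the construction and the multiscale analysis of that model. Sepehri and Afshar \cite{SA} recently adapted this scheme to Brownian particles.

We keep several ideas from \cite{DS,DS2}: the Poisson process of paths (see also \cite{Sly}), the use of walks arriving through a backward cone, the plan of showing depletion and then local extinction, and survivors that sit still. Our envelope is a version of their colouring time, and Lemma \ref{L:split} is a form of the encapsulation idea of \cite{SS}. Lemma \ref{L:exp} is the classical exponential martingale of a point process \cite{Br}, and is close in spirit to Sellke's construction of epidemics \cite{Se}. For the use of the Mecke equation with stopping sets, see \cite{LPY}. Splitting a bad event into two distant ones is standard in renormalization; see for example \cite{Ra}.

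\subsection{Outline of the paper}

Section \ref{S:recovery} proves the exponential inequality and deduces extinction. Section \ref{S:env} is deterministic. Section \ref{S:survival} completes the proof of Theorem \ref{T:1}. Sections \ref{S:density} and \ref{S:local} treat the region behind the front, and Section \ref{S:final} proves Theorem \ref{T:2}. All dimensions $d\ge2$ are handled together.

\subsection{Notational conventions}

We write $|x|$ for the $\ell^\infty$ norm and $B(x,r)$ for the corresponding closed ball in $\Z^d$. The choice of norm in Theorem \ref{T:2} is immaterial, as we prove part 4 for every $c>0$. Constants $c,C$ may change from line to line. They depend only on $d,\mu$ until Section \ref{S:local}, and from there on also on $\nu$. For a measure $m$ we write $m(f)=\int f\,dm$.

A walk $W$ started at $0$, with $p_t(x)=\P(W(t)=x)$, satisfies the standard bounds
\begin{equation}\label{E:rw}
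p_t(x)\le \frac{C e^{-c|x|/\sqrt{1+t}}}{(1+t)^{d/2}},\qquad
\P\Big(\max_{s\le t}|W(s)|\ge r\Big)\le Ce^{-cr/\sqrt{1+t}},
\end{equation}
and, for each fixed $K$,
\begin{equation}\label{E:rwlow}
p_t(x)\ge c_K t^{-d/2}\qquad\text{when } t\ge1,\ |x|\le K\sqrt t .
\end{equation}

\section{An exponential inequality and SIR recovery}\label{S:recovery}

\subsection{The Poisson description}

A \textbf{marked path} $w$ consists of a right-continuous nearest-neighbour path $w:\R\to\Z^d$, an infectious period $\zeta(w)$, and a label in $[0,1]$. Define a measure $\la$ on marked paths as follows. The position $w(0)$ is distributed as $\mu$ times counting measure, and independent walks run forwards and backwards from it. Independently, $\zeta(w)$ is exponential with rate $\nu$ and the label is uniform. The measure $\la$ is invariant under space-time shifts, and
\begin{equation}\label{E:visit}
\la\{w \text{ visits } S \text{ during } [s,s+t]\}\le\mu|S|(1+t).
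\end{equation}
The \textbf{particles} are the points of a Poisson process $\Pi$ of intensity $\la$, together with an independent marked walk $w_0$ with $w_0(0)=0$, which is infected at time $0$. A particle infected at time $t$ stays infected during $[t,t+\zeta)$.

The \textbf{trace} $Z$ is the set of $(x,t)$ such that $x$ holds an infected particle at time $t$. Let $Z_t$ be its part up to and including time $t$. For the model without removal, \cite[Theorem 1]{KS} states that almost surely, for all large $t$, infected particles visit only sites of $B(0,Ct)$ during $[0,t]$. Removal can only shrink the trace, so
\begin{equation}\label{E:KS}
Z_t\subset B(0,Ct)\times[0,t]\quad\text{for all large }t.
\end{equation}
In particular, only finitely many particles are infected in bounded time.

For \emph{every} marked path $w$, whether or not it is a particle, let $\iota(w)\in[0,\infty]$ be the first time it meets $Z$. If $\iota(w)<\infty$, let $b(w)=w(\iota(w))$, and define the \textbf{length} $\|w\|$ to be $\zeta(w)$ plus the number of jumps of $w$ in $(\iota(w),\iota(w)+\zeta(w))$.

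Whenever we integrate against $\la$, the trace is held fixed. Then $\iota$ is the hitting time of a fixed set. By the strong Markov property, under $\la$ and given $(b,\iota)$, the path after time $\iota$ is a free walk and $\zeta$ is an independent exponential. In particular, for small $\theta>0$, the conditional mean of $e^{\theta\|w\|}$ is
\begin{equation}\label{E:mgf}
\psi(\theta)=\frac{\nu}{\nu+1-\theta-e^\theta}.\qquad\text{Note that }\psi(\nu/4)\le4\text{ if }\nu\le1.
\end{equation}

A particle $w'$ \textbf{catches} $w$ if $\iota(w')<\iota(w)<\iota(w')+\zeta(w')$ and $w'(\iota(w))=b(w)$. Every $w$ with $0<\iota(w)<\infty$ is caught by some particle. So each $(x,t)\in Z$ has an \textbf{ancestral line} of particles $w_1,\dots,w_n$: the first is at $x$ and infected at time $t$, each $w_{i+1}$ catches $w_i$, and $\iota(w_n)=0$. Joining their trajectories gives a nearest-neighbour path inside $Z$ from $(0,0)$ to $(x,t)$.

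Let $u(x,t)$ be the probability, for fixed $Z$, that a walk run backwards from $(x,t)$ avoids $Z$ at all times strictly before $t$. Thus $\la\{w(t)=x,\ \iota(w)\ge t\}=\mu u(x,t)$.

\begin{lemma}\label{L:flux}
Let $Q$ be a space-time set, and suppose that $u(z,t)\le\eta$ whenever $(y,t)\in Q$ and $|z-y|\le1$. Then for each particle $w'$ that is ever infected,
\[
\la\{w: w'\text{ catches }w,\ (b(w),\iota(w))\in Q\}\le\mu\eta\|w'\|.
\]
\end{lemma}

\begin{proof}
At time $\iota(w)$, one of the two paths jumps onto the other. Each jump of $w'$ catches mass at most $\mu\eta$ in $Q$. While $w'$ is in $Q$, paths that have not met $Z$ jump onto it at rate at most $\mu\eta$.
\end{proof}

\subsection{Tilts}

A \textbf{tilt} is a function $g(w)\ge0$ obtained by applying a fixed measurable rule to $(w,\iota(w),Z_{\iota(w)})$, where $Z_\infty=Z$. We also require that $\Pi\{g\ne1\}$ and $\la(|g-1|)$ are almost surely finite. A tilt may look at the whole future of $w$, but not at the future of the epidemic. Set
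\[
M(g)=e^{-\la(g-1)}\prod_{w\in\Pi}g(w).
\]

\begin{lemma}\label{L:exp}
Every tilt satisfies $\E M(g)\le1$. Equality holds if $g\le1$ and $\la\{g\ne1\}$ is bounded by a constant.
\end{lemma}

\begin{proof}
Order marked paths by $\iota$, breaking ties by label. Because of the labels, $\la$ has no atoms in this order. Let $M^w$ be defined like $M(g)$, using only the paths strictly before $w$, and put $h(w,\Pi)=M^w\,(g(w)-1)$. As we move through the order, $M^w$ jumps by $h$ at each point of $\Pi$ and has differential $-h\,d\la$ in between. Hence
\[
M(g)=1+\sum_{w\in\Pi}h(w,\Pi)-\int h(w,\Pi)\,\la(dw).
\]
Adding $w$ to the population does not change $Z_{\iota(w)}$, so $h(w,\Pi+\delta_w)=h(w,\Pi)$. The Mecke equation \cite[Theorem 4.1]{LP},
\[
\E\sum_{w\in\Pi}h(w,\Pi)=\E\int h(w,\Pi+\delta_w)\,\la(dw),
\]
now gives $\E M(g)=1$ whenever $\la(|h|)$ is bounded. This covers the second claim.

In general, let $g_n(w)=g(w)$ if the $(\Pi+\la)$-integral of $|g-1|$ over the paths before $w$ is at most $n$, and $g_n(w)=1$ otherwise. The same argument applies to $g_n$, for which $\la(|h|)\le ne^n$. Since $g_n=g$ for large $n$, Fatou's lemma completes the proof.
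\end{proof}

\begin{proposition}\label{P:ext}
If $\nu>2\mu$, then the infection dies out almost surely.
\end{proposition}

\begin{proof}
Let $S_t$ be the total length of the points of $\Pi$ infected by time $t$. Lemma \ref{L:flux} with $\eta=1$ gives $\la\{\iota\le t\}\le\mu(1+\|w_0\|+S_t)$. As $\psi'(0)=2/\nu$, we can fix $\theta>0$ with $\kappa:=\mu(\psi(\theta)-1)\in(0,\theta)$. Let $g_t$ be the tilt equal to $e^{\theta\|w\|}$ on $\{\iota\le t\}$ and to $1$ elsewhere. Then
\[
\log M(g_t)\ge(\theta-\kappa)S_t-\kappa(1+\|w_0\|).
\]
By Lemma \ref{L:exp} and Fatou's lemma, $S_\infty<\infty$ almost surely. The epidemic ends by time $\|w_0\|+S_\infty$.
\end{proof}

\subsection{Local bounds}

A tilt \textbf{lives on} $S\subset\Z^d$ if $g(w)=1$ unless $\iota(w)<\infty$ and $b(w)\in S$. For a random variable $X\ge0$, write
\[
X\preceq_S p
\]
if $X\le\int M(g_\alpha)\,m(d\alpha)$ almost surely, for some measurable family of tilts $g_\alpha$ living on $S$ and some deterministic measure $m$ of total mass at most $p$. The variable $X$ itself may depend on the entire epidemic.

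By Lemma \ref{L:exp}, $X\preceq_Sp$ implies $\E X\le p$. These bounds can be added and scaled, and $1\preceq_S1$. They can also be multiplied, because
\begin{equation}\label{E:prod}
M(g)M(g')=M(gg')\,e^{\la((g-1)(g'-1))}.
\end{equation}
Indeed, the last factor is $1$ for tilts living on disjoint sets, so
\begin{equation}\label{E:mult}
X\preceq_Sp,\quad X'\preceq_{S'}p',\quad S\cap S'=\emptyset\quad\Longrightarrow\quad XX'\preceq_{S\cup S'}pp'.
\end{equation}
Call a set $A$ of marked paths \textbf{predictable} if $1-\one_A$ is a tilt, and then write
\[
H(A)=M(1-\one_A)=\one\{\Pi(A)=0\}\,e^{\la(A)}.
\]
The usual argument for finitely dependent variables (see \cite{Ja}) gives concentration.

\begin{lemma}\label{L:conc}
Let $F\subset\Z^d$ be finite and let $r$ be a positive integer. Suppose that $0\le X_a\le1$ and $X_a\preceq_{B(a,r)}p$ for all $a\in F$. Then, with $S=\bigcup_{a\in F}B(a,r)$,
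\[
\one\Big\{\sum_{a\in F}X_a\ge3p|F|\Big\}\preceq_S\exp\Big(-\frac{p|F|}{(2r+1)^d}\Big).
\]
\end{lemma}

\begin{proof}
Split $F$ into its $n=(2r+1)^d$ residue classes $F_j$ modulo $2r+1$, and let $\Sigma_j=\sum_{a\in F_j}(X_a-2p)$. By \eqref{E:mult},
$e^{\Sigma_j}\le\prod_{a\in F_j}e^{-2p}(1+2X_a)\preceq_S1$.
By convexity, the indicator is at most $e^{-p|F|/n}\,n^{-1}\sum_je^{\Sigma_j}$.
\end{proof}

\section{Envelopes of the arrival time}\label{S:env}

From now on $\nu$ is small in terms of $d$ and $\mu$, and
\[
L=\lfloor\nu^{-1/(20d)}\rfloor .
\]
Let $T(x)\in[0,\infty]$ be the first time that $x$ holds an infected particle. This section uses only that $T(0)=0$, together with the following consequence of ancestral lines. For every positive integer $s$,
\begin{equation}\label{E:cross}
\text{if }|z|>s,\text{ then }T(x)\le T(z)\text{ for some $x$ with }|x-z|=s.
\end{equation}
For $k\ge0$, define scales and slopes by
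\begin{gather*}
r_0=200L,\qquad\rho_k=L^2(k+1)^4r_k,\qquad r_{k+1}=L(k+2)^2\rho_k,\\
\Lambda_k=L\Big(1+\frac1{k+1}\Big),\qquad\theta_k=\frac L{24}\Big(2-\frac1{k+1}\Big).
\end{gather*}
Thus $12\theta_k<L<\Lambda_k\le2L$. The largest $\Lambda_k$-Lipschitz function below $T$ is
\[
\tau_k(x)=\min_z\{T(z)+\Lambda_k|x-z|\},
\]
and $\tau_{k+1}\le\tau_k\le T$. We use the following terms.
\begin{itemize}[nosep]
\item A minimizer $z$ above is a \textbf{$k$-source} of $x$.
\item A site $x$ is \textbf{$k$-fresh} if $\tau_k(x)=T(x)$.
\item It is \textbf{$k$-steep} if $\tau_k(x+h)>\tau_k(x)+\theta_kr_k$ for some $|h|\le r_k$.
\item It is \textbf{$k$-slow} if it is both $k$-fresh and $k$-steep.
\end{itemize}
If $z$ is a $k$-source of $a$, then the Lipschitz property gives
\begin{equation}\label{E:geo}
\tau_k(x)=T(z)+\Lambda_k|x-z|\quad\text{for $x$ on an $\ell^\infty$ geodesic from $z$ to $a$}.
\end{equation}
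In particular $z$ is $k$-fresh. It also gives $\tau_k(z+h)-\tau_k(z)\ge\tau_k(a+h)-\tau_k(a)$ for all $h$. So \emph{every $k$-source of a $k$-steep site is $k$-slow}.

The next lemma is the geometric reason for survival when $d\ge2$.

\begin{lemma}\label{L:split}
Suppose that $y$ is $(k+1)$-slow and that $B(0,16\rho_k)$ contains no $k$-slow site. Then $B(y,\rho_{k+1}/2)$ contains two $k$-slow sites at distance at least $4\rho_k$ from each other.
\end{lemma}

\begin{proof}
Put $s=16\rho_k$. In this proof, sources and steepness refer to level $k$. If $z$ is a source of any site $a$, then since $y$ is $(k+1)$-fresh,
\[
T(y)-\Lambda_{k+1}|z-y|+\Lambda_k(|z-y|-|a-y|)\le\tau_k(a)\le T(y)+\Lambda_k|a-y|.
\]
Rearranging,
\begin{equation}\label{E:near}
|z-y|\le4(k+2)^2|a-y|.
\end{equation}

Choose $|h|\le r_{k+1}$ with $\tau_{k+1}(y+h)>T(y)+\theta_{k+1}r_{k+1}$. Follow a geodesic from $y$ to $y+h$ in steps of size $r_k$, the last possibly shorter. In total, $\tau_k$ increases by more than $\theta_{k+1}r_{k+1}$. A step contributes at most $2Lr_k$ if it starts at a steep site, and at most $\theta_kr_k$ otherwise. So the number $n$ of steps starting at steep sites satisfies
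\[
nr_k\ge\frac{(\theta_{k+1}-\theta_k)r_{k+1}}{2L}\ge\frac{L\rho_k}{48}.
\]
Hence $B(y,r_{k+1})$ contains two steep sites at distance at least $3s$. If each has a source within distance $s$, these sources are the required pair.

Otherwise some steep $a\in B(y,r_{k+1})$ has a source $z$ with $|a-z|>s$. This source is $k$-slow, so $|z|>s$. Consider the sphere $\{x:|x-z|=s\}$. By \eqref{E:cross} it contains a site where $\tau_k\le T(z)$, and by \eqref{E:geo} it contains a site where $\tau_k=T(z)+\Lambda_ks$. Since $d\ge2$, we can go from the first to the second across at most three faces of the sphere, in at most $6s/r_k$ steps of size at most $r_k$. The steps from sites that are not steep increase $\tau_k$ by at most $6s\theta_k\le\Lambda_ks/2$ in total. So we meet a steep site, and the first one, $x$, has $\tau_k(x)\le T(z)+\Lambda_ks/2$.

Let $z'$ be a source of $x$; it is $k$-slow. Since $z$ is $k$-fresh,
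\[
T(z)+\Lambda_ks/2\ge T(z')+\Lambda_k|x-z'|\ge T(z)+\Lambda_k(s-2|z-z'|).
\]
Thus $|z-z'|\ge s/4=4\rho_k$. Finally, two applications of \eqref{E:near} place $z$ and $z'$ within distance $20(k+2)^4r_{k+1}\le\rho_{k+1}/2$ of $y$.
\end{proof}

For Theorem \ref{T:2} we will also need to know that fresh sites are plentiful away from slow ones.

\begin{lemma}\label{L:hole}
If $B(x,r_0)$ contains no $0$-fresh site, then for some $k\ge0$ the ball $B(x,r_{k+1})$ contains a $k$-slow site.
\end{lemma}

\begin{proof}
Let $z_k$ be a $k$-source of $x$ and $s_k=|x-z_k|$. Comparison with the origin gives $s_k\le|x|$. Adding the inequalities that express the minimality of $z_k$ and $z_{k+1}$ gives $s_k\le s_{k+1}$. Since $s_0>r_0$, there is a largest $k$ with $s_k>r_k$. Then $z_k$ is $k$-slow by \eqref{E:geo}, and $s_k\le s_{k+1}\le r_{k+1}$.
\end{proof}

\section{SIR survival}\label{S:survival}

Write $\tau=\tau_0$. This function is $2L$-Lipschitz, $\tau(x)\le2L|x|$, and $t\ge\tau(x)$ for all $(x,t)\in Z$. Moreover, $\min(\tau(x),t)$ is determined by $Z_t$. So tilts may involve conditions such as $\iota(w)\le\tau(x)+s$ with $s\ge0$.

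An \textbf{$r$-arc} is the graph of a nearest-neighbour path over a time interval, which either lasts for time at least $r^2$ or has spatial diameter at least $r$.

\begin{lemma}\label{L:arc}
For large $r$, a walk started at $(x,s)$ meets any given $r$-arc in $B(x,3r)\times[s+r^2,s+4r^2]$ with probability at least $cr^{1/2-d}$.
\end{lemma}

\begin{proof}
Let $n=\lfloor\sqrt r\rfloor$. Choose $n$ points on the arc, any two of which differ by at least $n$ in space or $n^2$ in time. By \eqref{E:rwlow}, each is hit with probability at least $cr^{-d}$. By \eqref{E:rw}, given that one is hit, the probability of hitting a later one is at most $Cn^{1-d}\le1/2$. Now sum over the last point hit.
\end{proof}

For $y\in\Z^d$ and $|h|\le r_0$, let $A(y,h)$ be the predictable set of all $w$ such that
\begin{gather*}
b(w)\in B(y,L^2),\qquad\iota(w)\le\tau(y)+L^2,\qquad\zeta(w)>4L^2,\\
w\text{ visits }B(y+h,L)\text{ during }[\iota(w),\iota(w)+4L^2].
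\end{gather*}

\begin{lemma}\label{L:mass}
If $\zeta(w_0)>L^2$ and $y$ is $0$-fresh, then $\la(A(y,h))\ge c\sqrt L$.
\end{lemma}

\begin{proof}
Let $t=T(y)=\tau(y)$. We first find an $L$-arc contained in
\[
Z\cap\big(B(y,2L)\times[t-L^2,t+L^2]\big).
\]
Follow the ancestral line of $(y,t)$ backwards until it has run for time $L^2$ or reached distance $L$ from $y$. If it arrives at $(0,0)$ first, then $|y|\le L$ and $t\le L^2$. In that case, follow $w_0$ forwards from $(0,0)$ for time $L^2$ or to distance $L$ instead.

Let $\Gamma$ be the set of $w$ with $|w(t-s)-y|<s/(2L)$ for all $s\ge2L^2$. Since $\tau$ is $2L$-Lipschitz, $\iota>t-2L^2$ on $\Gamma$. A walk from $0$ satisfies $|W(s)|<L/2+s/(2L)$ for all $s\ge0$ with probability at least $c$. (Use Donsker's theorem up to a large multiple of $L^2$, and \eqref{E:rw} on dyadic intervals afterwards.) Summing over the positions in $B(y,L/2)$ at time $t-2L^2$ gives $\la(\Gamma)\ge cL^d$.

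By Lemma \ref{L:arc}, the paths in $\Gamma$ that meet the arc have mass at least $c\sqrt L$. By \eqref{E:rwlow} and the strong Markov property, a fraction $c$ of them are in $B(y+h,L)$ a time $L^2$ after the first meeting and have $\zeta>4L^2$. These paths belong to $A(y,h)$ unless they leave $B(y,L^2)$ during $[t-2L^2,t+L^2]$. By \eqref{E:rw}, the paths in $\Gamma$ that do so have mass at most $CL^de^{-cL}$.
\end{proof}

Let $\cH_k$ be the event that $\zeta(w_0)>L^2$ and that, for each $j<k$, there is no $j$-slow site in $B(0,16\rho_j)$. Define
\[
\cG_\nu=\bigcap_{k\ge0}\cH_k,\qquad Y_k(y)=\one\{y\text{ is $k$-slow}\}\,\one_{\cH_k}.
\]

\begin{proposition}\label{P:slow}
For all $k\ge0$ and $y\in\Z^d$, we have $Y_k(y)\preceq_{B(y,\rho_k)}\exp(-2^kL^{1/3})$.
\end{proposition}

\begin{proof}
If $\Pi(A(y,h))>0$, then the infection reaches $B(y+h,L)$ by time $\tau(y)+5L^2$. In that case $\tau(y+h)\le\tau(y)+7L^2\le\tau(y)+\theta_0r_0$. So by Lemma \ref{L:mass},
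\[
Y_0(y)\le\sum_{|h|\le r_0}e^{-c\sqrt L}H(A(y,h))\preceq_{B(y,\rho_0)}q_0:=CL^de^{-c\sqrt L}.
\]
By Lemma \ref{L:split}, $Y_{k+1}(y)\le\sum Y_k(z)Y_k(z')$, where the sum is over $z,z'\in B(y,\rho_{k+1}/2)$ with $|z-z'|\ge4\rho_k$. The balls $B(z,\rho_k)$ and $B(z',\rho_k)$ are disjoint subsets of $B(y,\rho_{k+1})$. By \eqref{E:mult} and induction, $Y_k(y)\preceq_{B(y,\rho_k)}q_k$, where $q_{k+1}=(2\rho_{k+1})^{2d}q_k^2$. Since $\rho_{k+1}=L^3(k+2)^6\rho_k$,
\[
2^{-k}\log q_k\le\log q_0+2d\sum_{j\ge1}2^{-j}\log(2\rho_j)\le-c\sqrt L+C\log L\le-L^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Extinction is Proposition \ref{P:ext}. By considering the first $\cH_k$ that fails,
\[
\P(\cG_\nu^c)\le\nu L^2+\sum_{k\ge0}(33\rho_k)^d\exp(-2^kL^{1/3}),
\]
which tends to $0$ with $\nu$. If the infection dies out, then $T=\infty$ outside some ball $B(0,n)$. For large $k$ and $|h|=r_k$ we then have $\tau_k(h)\ge L(r_k-n)>\theta_kr_k$, so the origin is $k$-slow. Hence the infection survives on $\cG_\nu$.
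\end{proof}

\section{The density of susceptible particles behind the front}\label{S:density}

Let $\ell=L^{10d}$, so that $\nu\ell^2\le1$. For $a\in\Z^d$ define
\[
\sigma(a)=\min_{z\in B(a,2\ell)}\tau(z),\qquad U(a)=\frac1{\ell^2}\int_{3\ell^2}^{4\ell^2}u(a,\sigma(a)+s)\,ds .
\]
The function $\sigma$ is $2L$-Lipschitz and differs from $\tau$ by at most $4L\ell$. The variable $U(a)\in[0,1]$ measures the density that the front leaves at $a$.

\begin{proposition}\label{P:density}
There are $[0,1]$-valued variables $X_k(a)$, $k\ge-1$, such that
\[
U(a)\le\sum_{k\ge-1}X_k(a)\ \text{ on }\cG_\nu,\qquad X_k(a)\preceq_{B(a,\ell r_{k+1})}2^{-k}\nu^4 .
\]
For $k\ge0$ we may take $X_k(a)=\max\{Y_k(y):y\in B(a,\ell+r_{k+1})\}$.
\end{proposition}

\begin{proof}
For $k\ge0$, the bound follows by summing Proposition \ref{P:slow} over $y$. Call $a$ \emph{regular} if $\zeta(w_0)>L^2$ and every site of $B(a,\ell)$ is within distance $r_0$ of a $0$-fresh site. Put $X_{-1}(a)=U(a)\one\{a\text{ is regular}\}$. Lemma \ref{L:hole} gives the inequality for $U(a)$, so it suffices to show that $X_{-1}(a)\preceq_{B(a,2\ell)}e^{-L}$.

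Suppose that $a$ is regular. Then there are at least $c(\ell/L^2)^d$ sites $y$ which are $0$-fresh and whose balls $B(y,L^2)$ are disjoint subsets of $B(a,2\ell)$. Their sets $A(y,0)$ are disjoint subsets of
\[
V=\{w:b(w)\in B(a,2\ell),\ \iota(w)\le\sigma(a)+\ell^2\},
\]
so $\la(V)\ge c\ell^dL^{-2d}$ by Lemma \ref{L:mass}.

Fix $s\in[3\ell^2,4\ell^2]$ and a path $\gamma:(-\infty,s)\to\Z^d$ with $\gamma(s-)=a$. Define
\[
A_{s,\gamma}=\{w\in V:\zeta(w)>4\ell^2,\ w(\sigma(a)+t)=\gamma(t)\text{ for some }t\in[2\ell^2,s)\}.
\]
Every $w\in V$ has $\iota(w)\ge\sigma(a)$, so $\sigma(a)$ is known by time $\iota(w)$ and this set is predictable. The final part of $\gamma$ is an $\ell$-arc in $B(a,\ell)\times[2\ell^2,s)$. Lemma \ref{L:arc}, applied from $(b(w),\iota(w))$, shows that when $a$ is regular,
\[
\la(A_{s,\gamma})\ge c\,\ell^{1/2-d}\la(V)\ge cL^{3d}\ge L .
\]
If $\Pi(A_{s,\gamma})>0$, then $\gamma$, delayed by $\sigma(a)$, meets an infected particle. Therefore
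\[
\one\{a\text{ is regular and the delayed path avoids }Z\}\le e^{-L}H(A_{s,\gamma}).
\]
Integrate over a uniform $s$ and a backward walk $\gamma$ from $(a,s)$. The left side becomes $X_{-1}(a)$.
\end{proof}

\section{Local recovery}\label{S:local}

We now fix $\nu$. Constants may depend on it, except for $c_0,C_0$, which depend only on $d$. Throughout, $R$ is an integer exceeding a large constant. We will show that the infection is very likely to have left $B(x,R^{3/2})$ by time $\tau(x)+2R^2$.

\subsection{The exceptional events}

Let $k_R$ be the largest $k$ with $\ell\rho_{k+1}\le\sqrt R$. It has order $\log R/\log\log R$, and
\begin{equation}\label{E:kR}
R^{1/4}<\rho_{k_R}<\rho_{k_R+2}\le R,\qquad R^{c/\log\log R}\le2^{k_R}\le R^{1/4}.
\end{equation}
Let $V(x,R)=\{w:b(w)\in B(x,R^2),\ \iota(w)\le\tau(x)+3R^2\}$. On this set $\iota\ge\tau(x)-2LR^2$, so \eqref{E:visit} gives
\begin{equation}\label{E:V}
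\la(V(x,R))\le CR^{2d+2}.
\end{equation}
Define a space-time box, the depth of a point in it, and a weight:
\begin{align*}
Q&=B(x,2R^{3/2})\times[\tau(x)+R^2,\tau(x)+3R^2],\\
\Delta(z,t)&=\min\{2R^{3/2}-|z-x|,\ t-\tau(x)-R^2\},\\
\phi&=\one_Q\min\{1,\ e^{(\Delta-R)/R^{1/4}}\}.
\end{align*}
We evaluate $\Delta$ and $\phi$ on a marked path at the point $(b(w),\iota(w))$, with $\phi(w)=0$ if $\iota(w)=\infty$. Then $g_{x,R}(w)=\exp(\nu\phi(w)\|w\|/4)$ is a tilt, understood to be $1$ where $\phi(w)=0$.

Let $\cA(x,R)$ be the event that at least one of the following occurs.
\begin{enumerate}[label=(A\arabic*)]
\item $Y_{k_R+1}(y)=1$ for some $y\in B(x,R^3)$.
\item For some $-1\le k\le k_R$ and $y\in B(x,R^2)$, the set $F=B(y,R)\setminus B(x,2\sqrt R)$ satisfies $\sum_{a\in F}X_k(a)\ge3\cdot2^{-k}\nu^4|F|$.
\item Some point of $\Pi$ in $V(x,R)$ has length at least $R^{1/4}$.
\item $M(g_{x,R})\ge e^{\sqrt R}$.
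\end{enumerate}

The case $A=\emptyset$ of the next lemma bounds $\P(\cA(x,R))$. The general case will give herd immunity.

\begin{lemma}\label{L:alarm}
Let $A$ be a predictable subset of $\{w:b(w)\in B(x,R^{1/4})\}$. Then
\[
H(A)\,\one_{\cA(x,R)}\preceq_{B(x,2R^3)}\epsilon_R:=\exp(-R^{c/\log\log R}).
\]
\end{lemma}

\begin{proof}
If a tilt satisfies $g\ge1$ on $A$, then $H(A)M(g)\le M((1-\one_A)g)$ by \eqref{E:prod}. So it suffices to bound the indicator of each of the four events using tilts that live on $B(x,2R^3)$, and that either are at least $1$ or live outside $B(x,R^{1/4})$.

On (A1), one of the two sites given by Lemma \ref{L:split} has $Y_{k_R}(z)=1$ and $2\rho_{k_R}\le|z-x|\le R^3+R$. The ball $B(z,\rho_{k_R})$ misses $B(x,R^{1/4})$. Summing Proposition \ref{P:slow} over such $z$ gives the bound $CR^{3d}\exp(-2^{k_R})$.

For (A2), apply Lemma \ref{L:conc} and Proposition \ref{P:density} with $r=\lfloor\sqrt R\rfloor$. The tilts live outside $B(x,\sqrt R)$. Each pair $(k,y)$ contributes at most $\exp(-cR^{d/2-1/4})$.

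For (A3), let $A'=\{w\in V(x,R):\|w\|\ge R^{1/4}\}$. By \eqref{E:mgf} and \eqref{E:V}, $\la(A')\le\eta:=CR^{2d+2}e^{-\nu R^{1/4}/4}$. Hence $\one\{\Pi(A')>0\}\le e\eta\,M(1+\eta^{-1}\one_{A'})$.

The indicator of (A4) is at most $e^{-\sqrt R}M(g_{x,R})$. Now add the four bounds and use \eqref{E:kR}.
\end{proof}

\subsection{Recovery near a quiet site}

Call $x$ \textbf{$R$-quiet} if $\cA(x,R')$ fails for every integer $R'\ge R$, and $\|w_0\|<\max(R^{1/4},|x|^{1/8})$. At such a site,
\begin{equation}\label{E:short}
\begin{gathered}
\text{every particle $w$ that visits $B(x,2R^{3/2})$ while infected,}\\
\text{at or before time $\tau(x)+3R^2$, has $\|w\|<R^{1/4}$.}
\end{gathered}
\end{equation}
To see this, let $R'=\max(R,\lceil|b(w)-x|^{1/2}\rceil)$. Then $\|w\|<(R')^{1/4}$, by the failure of (A3) at scale $R'$ or by the condition on $w_0$. So $|b(w)-x|\le2R^{3/2}+(R')^{1/4}$, which forces $R'=R$.

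\begin{proposition}\label{P:clear}
On $\cG_\nu$, if $x$ is $R$-quiet, then for every $s\ge2R^2$ there is no infected particle in $B(x,s^{2/3})$ at time $\tau(x)+s$.
\end{proposition}

\begin{proof}
An $R$-quiet site is $R'$-quiet for all $R'\ge R$. So it is enough to show that $Z$ misses
\[
Q'=B(x,R^{3/2})\times[\tau(x)+2R^2,\tau(x)+3R^2].
\]

\emph{Step 1: $U$ is small on average.} Let $k>k_R$ and $R'=\max(R,(\ell\rho_k)^2)$, so that $k=k_{R'}+1$. By \eqref{E:kR} and the failure of (A1) at scale $R'$, the variable $X_k$ vanishes on $B(x,2R^2)$. Since (A2) fails, Proposition \ref{P:density} now gives, for all $y\in B(x,R^2)$,
\begin{equation}\label{E:avg}
\sum_{a\in B(y,R)}U(a)\le(5\sqrt R)^d+12\nu^4(3R)^d\le13\nu^4(3R)^d.
\end{equation}

\emph{Step 2: $u\le\nu^2$ near $Q$.} Let $|y-x|\le2R^{3/2}+1$ and $t-\tau(x)\in[R^2,3R^2]$. Run a walk $W$ backwards from $(y,t)$. It stays in $B=B(x,3R^{3/2})$ for time $4R^2$, except with probability $Ce^{-c\sqrt R}$.

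On $B$ we have $|\sigma-\tau(x)|\le CR^{3/2}$. So a walk that stays in $B$ has a \emph{height} $s-\sigma(W(s))$ that falls from above $4\ell^2$ to below $0$ as $s$ decreases, with jumps of size at most $2L$. Stop the walk when its height is first at most $7\ell^2/2$. With probability at least $1-e^{-\ell}$, it makes at most $\ell$ jumps in the next unit of time. It then spends that whole unit at heights in $[3\ell^2,4\ell^2]$.

Bound the indicator that the walk avoids $Z$ by the time it spends at these heights in $B$ while its earlier part avoids $Z$. The Markov property and \eqref{E:rw} give
\begin{align*}
u(y,t)&\le Ce^{-c\sqrt R}+e^{-\ell}+\sum_{a\in B}\int_{3\ell^2}^{4\ell^2}p_{t-\sigma(a)-s}(a-y)\,u(a,\sigma(a)+s)\,ds\\
&\le2e^{-\ell}+C_0\ell^2R^{-d}\sum_{a\in B}e^{-c_0|a-y|/R}\,U(a),
\end{align*}
since $t-\sigma(a)-s\in[R^2/2,4R^2]$. Cover $B$ by disjoint boxes of radius $R$ and apply \eqref{E:avg} to each. This gives $u(y,t)\le2e^{-\ell}+C_0\ell^2\nu^4\le\nu^2$.

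\emph{Step 3: the infection cannot cross $Q$.} Let $S=\sum_{w\in\Pi}\phi(w)\|w\|$. By \eqref{E:V}, the paths with $\Delta(w)\le R^{1/4}$ contribute at most $1$ to $\la(\phi)$. Any other path with $\phi(w)>0$ is caught by a particle $w'$, and $\|w'\|<R^{1/4}$ by \eqref{E:short}. The depth of $w'$ changes by at most $\|w'\|$ while it is infected. Hence $w'$ was infected in $Q$, so $w'\ne w_0$, and $\phi(w)\le e\phi(w')$. Lemma \ref{L:flux} and Step 2 yield
\[
\la(\phi)\le1+e\mu\nu^2S.
\]
By \eqref{E:mgf} and convexity, $\la(g_{x,R}-1)\le3\la(\phi)$. Therefore
\[
\log M(g_{x,R})\ge\nu S/4-3-3e\mu\nu^2S\ge\nu S/8-3.
\]
Since (A4) fails, $S<R$.

Now suppose that $Z$ contains a point of $Q'$. This point has depth at least $R^{3/2}$. Let $w_j$ be the first particle in its ancestral line with $\Delta(w_j)<R$; one exists because $\Delta(0,0)<0$. Then $\phi(w_i)=1$ for $i<j$, and $\|w_j\|<R^{1/4}$ by \eqref{E:short}. So
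\[
S\ge\sum_{i<j}\|w_i\|\ge R^{3/2}-R-R^{1/4}>R,
\]
a contradiction.
\end{proof}

\section{The proof of Theorem \ref{T:2}}\label{S:final}

We saw in Section \ref{S:survival} that $\P(\cG_\nu)\to1$ and that part 1 holds. Below we discard null sets from $\cG_\nu$ without comment.

\subsection{Infection duration and linear growth}

By Lemma \ref{L:alarm} and \eqref{E:mgf}, uniformly in $x$,
\begin{equation}\label{E:quiet}
\P(x\text{ is not $R$-quiet})\le\sum_{R'\ge R}\epsilon_{R'}+4e^{-\nu R^{1/4}/4}\le C\exp(-R^{c/\log\log R}).
\end{equation}
Let $R_x$ be the least $R$ for which $x$ is $R$-quiet. By Proposition \ref{P:clear}, on $\cG_\nu$ the infection visits $x$ only during $[\tau(x),\tau(x)+2R_x^2]$. So $D_x\le2R_x^2$, and \eqref{E:quiet} gives the tail bound in part 3. By \eqref{E:quiet} and the Borel--Cantelli lemma,
\[
2R_x^2\le(\log|x|)^{C\log\log\log|x|}\quad\text{for all but finitely many }x,
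\]
which completes part 3.

It also follows that all $(x,t)\in Z$ satisfy $t\le(2L+1)|x|+D'$, for some finite random $D'$. Hence $\mathbf I_t$ misses $B(0,t/(4L))$ for large $t$. Together with \eqref{E:KS}, this proves part 2.

\subsection{Surviving particles}

We first find many sites that the infection never visits. Fix a large $R_0\ge20$ such that $\epsilon_R\le R^{-2}$ for all $R\ge R_0$, and put
\[
A_v=\{w\in V(v,R_0):b(w)\in B(v,R_0^{1/4})\},\qquad H_v=H(A_v).
\]
By \eqref{E:V}, $H_v\le K$ for a constant $K$. By the equality case of Lemma \ref{L:exp}, $\E H_v=1$, and $\E H_vH_{v'}=1$ whenever $|v-v'|>2R_0^{1/4}$. So the average of $H_v$ over $B_N=B(0,N)$ has variance $O(N^{-d})$. This is summable, so the average tends to $1$ almost surely.

For $R_0\le R\le N^{1/10}$, apply Lemmas \ref{L:conc} and \ref{L:alarm} to the variables $K^{-1}H_v\one_{\cA(v,R)}$, with $p=K^{-1}R^{-2}$ and $r=2R^3$. We obtain
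\[
\P\Big(\sum_{v\in B_N}H_v\one_{\cA(v,R)}\ge3R^{-2}|B_N|\Big)\le\exp(-cN^dR^{-3d-2})\le e^{-cN}.
\]
The probability that $\cA(v,R)$ occurs for some $v\in B_N$ and $R>N^{1/10}$ is at most $|B_N|\sum_{R>N^{1/10}}\epsilon_R$, which is summable in $N$. Since $\sum_{R\ge R_0}3R^{-2}<1/4$, almost surely for all large $N$,
\[
\sum_{v\in B_N}H_v\,\one\{\cA(v,R)\text{ fails for all }R\ge R_0\}\ge\tfrac23|B_N|.
\]
Call $v$ a \textbf{shelter} if $|v|>R_0$, $\Pi(A_v)=0$, and $v$ is $R_0$-quiet. The conditions on $|v|$ and $\|w_0\|$ exclude only finitely many sites. So for large $N$, the ball $B_N$ contains at least $|B_N|/(2K)$ shelters.

No infected particle visits a shelter $v$ by time $\tau(v)+3R_0^2$, because by \eqref{E:short} it would be a point of $\Pi$ in $A_v$. Now let $\Gamma_v$ be the set of marked paths such that
\[
|w(\tau(v)+s)-v|\quad
\begin{cases}
<|s|/(2L)&\text{for }s<0,\\
=0&\text{for }0\le s\le2R_0^2,\\
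\le s^{2/3}&\text{for }s>2R_0^2.
\end{cases}
\]
By shift invariance, $\la(\Gamma_v)$ is a constant. It is positive, since a walk satisfies $|W(s)|=o(s^{2/3})$ almost surely and can sit still for any given initial period. For $w\in\Gamma_v$, the first point of its graph with $t\ge\tau(w(t))$ is $(v,\tau(v))$. Hence the sets $\Gamma_v$ are disjoint, and $w$ avoids $Z$ before time $\tau(v)$. If $v$ is a shelter and $\cG_\nu$ holds, then $w$ also avoids $Z$ while it waits at $v$, and forever afterwards by Proposition \ref{P:clear}.

It follows that on $\cG_\nu$ the set
\[
F_N=\{\iota=\infty\}\cap\bigcup_{v\in B_N}\Gamma_v
\]
has $\la(F_N)\ge cN^d$ for large $N$. A tilt may use the entire trace when $\iota(w)=\infty$, so $\exp(-\one_{F_N})$ is a tilt. Lemma \ref{L:exp} gives
\[
\E\exp\big((1-e^{-1})\la(F_N)-\Pi(F_N)\big)\le1.
\]
By Markov's inequality and the Borel--Cantelli lemma, on $\cG_\nu$ we have $\Pi(F_N)\ge\la(F_N)/2-N\ge cN^d$ for all large $N$.

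These particles are never infected, and at any time $t\ge2LN$ they lie in $B(0,N+t^{2/3})$. Given any $c'>0$, take $N=\lfloor t\min\{c'/2,1/(2L)\}\rfloor$. We conclude that $\liminf_{t\to\infty}t^{-d}|\mathbf S_t\cap B(0,c't)|>0$ on $\cG_\nu$, which is part 4. \qed

\end{document}
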